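\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ts}{\tilde{\sigma}}

\begin{document}

\title[Finiteness of odd, spoof perfect factorizations]{Finiteness theorems for odd, spoof perfect factorizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The BYU Computational Number Theory Group proved that only finitely many nontrivial, odd, primitive spoof perfect factorizations have $k$ bases, counted with multiplicity. We show that the number of bases need not be bounded in advance. It suffices to bound the number of distinct factors, or merely the number of distinct primes dividing the product, together with any exponents on the base $1$. The last condition cannot be omitted. When there are $k$ bases, we also extend the bound $2^{4^k}$ from positive factorizations to all primitive ones.

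Without primitivity, we prove that every exponent is less than $4^k$. We prove finiteness without primitivity when the non-Eulerian bases are primes up to sign, or more generally when each has a sufficiently large prime factor. The nonprimitive problem for arbitrary composite bases remains open.
\end{abstract}

\maketitle

\section{Introduction}

A positive integer $n$ is \emph{perfect} when the sum $\sigma(n)$ of its positive divisors equals $2n$. Euclid and Euler described the even perfect numbers, but nobody knows whether an odd perfect number (OPN) exists. Write $\omega(n)$ for the number of distinct primes dividing $n$. Dickson \cite{Dickson} showed that only finitely many OPNs satisfy $\omega(n)=k$. Pomerance \cite{Pomerance} made this effective, and Nielsen \cite{Nielsen03,Nielsen15}, sharpening work of Heath-Brown \cite{HB}, obtained the bound $n<2^{4^k}$.

We ask how much of this survives when the primes in the factorization of $n$ are replaced by integers that may be composite, negative, or repeated. Our terminology follows \cite{BYU}.

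\begin{definition}
A \emph{factorization} $F=\prod_{i=1}^k x_i^{a_i}$ is a finite multiset of pairs $(x_i,a_i)\in\Z\times\Z_{\geq 1}$. The pairs, written $x_i^{a_i}$, are its \emph{factors}, with \emph{bases} $x_i$ and \emph{exponents} $a_i$. We say that $F$ has $k$ bases, even if some of them coincide. We write $n(F)$ for the integer obtained by multiplying out, and $[x^a]^m$ for $m$ copies of the factor $x^a$. Put
\[
\ts(F):=\prod_{i=1}^k(1+x_i+\cdots+x_i^{a_i}).
\]
The factorization is \emph{odd} if $n(F)$ is odd, \emph{nontrivial} if no base is $0$ or $-1$, and \emph{spoof perfect} if $\ts(F)=2n(F)$. A spoof perfect factorization is \emph{primitive} if no proper subfactorization is spoof perfect.
\end{definition}

\begin{example}
Descartes's factorization $3^2\cdot 7^2\cdot 11^2\cdot 13^2\cdot 22021^1$ is odd, primitive, and spoof perfect. So is $3^4\cdot 7^2\cdot 11^2\cdot 19^2\cdot(-127)^1$, due to Voight \cite{Voight}. Dittmer \cite{Dittmer} carried out a systematic search with positive bases. The BYU Computational Number Theory Group \cite{BYU} allowed both signs, and listed all twenty-one nontrivial examples with at most six bases.
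\end{example}

\begin{example}\label{Ex:Neutral}
As observed in \cite{BYU}, the factorization $N=(-3)^2\cdot 7^2\cdot 7^2\cdot(-19)^2$ satisfies $\ts(N)=n(N)$. Any number of copies of $N$ can therefore be attached to a spoof perfect factorization, at the cost of primitivity.
\end{example}

The main result of \cite{BYU}, Theorem 6.2 there, states that finitely many nontrivial, odd, primitive spoof perfect factorizations have $k$ bases. That paper closes by asking, among other things, whether primitivity can be dropped, and whether the bound $2^{4^k}$ for positive factorizations \cite[Proposition 4.2]{BYU} can be adapted to negative bases. We strengthen the theorem in three ways. Let $F$ be nontrivial, odd, and spoof perfect.
\begin{itemize}
\item Our main result, Theorem \ref{Thm:Main}, removes the bound on the number of bases. Suppose that every exponent on the base $1$ is at most $k$. Then only finitely many primitive $F$ have at most $k$ \emph{distinct} factors, and only finitely many satisfy $\omega(n(F))\leq k$. Thus Dickson's theorem holds with its original parameter, although the bases may share primes and repeat without limit. The proviso about the base $1$ is necessary.
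\item If $F$ is primitive and has $k$ bases, then $|n(F)|<2^{4^k}$. Whether or not $F$ is primitive, its exponents are less than $4^k$ (Theorem \ref{Thm:Explicit}).
\item Primitivity can be dropped from the theorem of \cite{BYU} if the bases with even exponents are primes up to sign, as they are in all the examples above. It is enough that each such base $x\neq 1$ have a prime factor at least $|x|^{1-\delta}$, for a certain $\delta=\delta(k)>0$ (Theorem \ref{Thm:Nonprimitive} and Corollary \ref{Cor:Delta}).
\end{itemize}
All of these results are effective. We do not remove primitivity for arbitrary composite bases, and we claim no new bound for actual OPNs.

Section \ref{Sec:Prelim} splits a factorization into a primitive part and pieces like $N$. Section \ref{Sec:2adic} isolates the role of oddness, and Section \ref{Sec:Explicit} derives the explicit bounds. That elementary method loses control when a factor is repeated many times, so in Section \ref{Sec:Repeated} we turn to linear forms in logarithms and prove the main theorem. Section \ref{Sec:Nonprimitive} treats nonprimitive factorizations by means of real algebraic geometry. In Section \ref{Sec:End} we test the hypotheses against examples and list what is left open.

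\section{Preliminaries and neutral factorizations}\label{Sec:Prelim}

From now on every factorization is nontrivial and odd, so each base $x$ satisfies $x=1$ or $|x|\geq 3$. The \emph{index} of $F$ is $\ts_{-1}(F):=\ts(F)/n(F)$. It is the product of the indices of the factors. We have $\ts_{-1}(1^a)=a+1$, while summing a geometric series gives
\begin{equation}\label{Eq:Growth}
1<\ts_{-1}(x^a)<\frac{x}{x-1}\quad(x\geq 3),\qquad
1-\frac1{|x|}\leq\ts_{-1}(x^a)<1\quad(x\leq -3).
\end{equation}
Hence every factor has index at least $2/3$, and $|\log\ts_{-1}(x^a)|\leq 1/(|x|-1)$ when $x\neq 1$.

\begin{definition}
A nonempty factorization of index $1$ is \emph{neutral}. A factorization is \emph{reduced} if it has no neutral subfactorization. A \emph{block} is a neutral factorization all of whose proper subfactorizations are reduced.
\end{definition}

For odd $x$ we have $\ts(x^a)\equiv a+1\pmod 2$. Thus all exponents in a neutral factorization are even. Likewise, a spoof perfect factorization has exactly one factor with an odd exponent, called the \emph{Eulerian} factor.

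\begin{prop}\label{Prop:Decomp}
A spoof perfect factorization is primitive if and only if it is reduced. Every spoof perfect factorization can be partitioned into a primitive spoof perfect factorization, which contains the Eulerian factor, and some blocks.
\end{prop}
\begin{proof}
A proper subfactorization has index $2$ exactly when its complement is neutral. For the second statement, remove blocks one at a time until none is left.
\end{proof}

\section{Heads, tails, and \texorpdfstring{$2$}{2}-adic valuations}\label{Sec:2adic}

For a factor $x^a$ with $x\neq 1$, write
\[
\ts_{-1}(x^a)=\frac{x}{x-1}\cdot\left(1-\frac{1}{x^{a+1}}\right).
\]
We call the two numbers on the right the \emph{head} and the \emph{tail} of the factor. The heads and tails are the \emph{terms} of a factorization. Each copy of a repeated factor has its own two terms, and factors with base $1$ have none.

Every term $\tau$ equals $(1-1/w)^{\pm 1}$ for an integer $w=w(\tau)\geq 3$, which we call its \emph{size}. In particular, $|\log\tau|\leq 1/(w-1)$. The head of $x^a$ has size $|x|$ or $|x|+1$. Its tail has denominator $|x|^{a+1}$ and size $|x|^{a+1}$ or $|x|^{a+1}+1$. So a head always has smaller size than its tail.

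A set $T$ of terms is \emph{admissible} if, whenever it contains the tail of a factor, it also contains the head. Let $\rho(T)$ be the product of the terms outside $T$. We write $v_p$ for the $p$-adic valuation. The next statement is a form of the parity argument in the proof of \cite[Theorem 6.2]{BYU}.

\begin{prop}\label{Prop:Nonvanishing}
Let $T$ be an admissible set that omits at least one term of $F$. If $F$ is reduced, or if $F$ is a block and $T$ is nonempty, then $\rho(T)\neq 1$.
\end{prop}
\begin{proof}
The terms outside $T$ consist of complete head--tail pairs and unpaired tails. The product of a pair has $v_2\geq 0$, and a tail has $v_2\geq 1$. If $\rho(T)=1$, then there are no unpaired tails, and the pairs form a neutral subfactorization. It is proper if $T$ is nonempty.
\end{proof}

\section{An explicit bound with negative bases}\label{Sec:Explicit}

We follow the method of Heath-Brown and Nielsen, which approaches the index alternately from above and from below. We need a slightly weakened form of \cite[Lemma 1.4]{Nielsen15}, whose short proof we include.

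\begin{prop}[Nielsen]\label{Prop:Nielsen}
Let $A,B,\ell\geq 1$ and $2\leq w_1\leq\cdots\leq w_\ell$ be integers with
\[
\prod_{i=1}^{\ell}\left(1-\frac1{w_i}\right)\leq\frac AB<\prod_{i=1}^{\ell-1}\left(1-\frac1{w_i}\right).
\]
Then $Aw_1\cdots w_\ell+1\leq(A+1)^{2^\ell}$.
\end{prop}
\begin{proof}
We use induction on $\ell$. Put $z_i=(A+1)^{2^{i-1}}+1$. Then
\[
Az_1\cdots z_j+1=(A+1)^{2^j},\qquad
\prod_{i=1}^\ell\left(1-\frac1{z_i}\right)>\frac{A}{A+1}\geq\frac AB.
\]
Suppose that $w_1\cdots w_j\leq z_1\cdots z_j$ for some $1\leq j\leq\ell$. If $j=\ell$ we are done. If $j<\ell$, apply the inductive hypothesis to $w_{j+1},\dots,w_\ell$, with $A\prod_{i\leq j}w_i$ and $B\prod_{i\leq j}(w_i-1)$ in place of $A$ and $B$.

If there is no such $j$, then concavity of $t\mapsto\log(1-\exp(-t))$, followed by partial summation, gives
\[
\sum_{i=1}^\ell\log\frac{1-1/z_i}{1-1/w_i}\leq\sum_{i=1}^\ell\frac{\log z_i-\log w_i}{w_i-1}\leq 0.
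\]
Thus $\prod_i(1-1/w_i)>A/B$, a contradiction.
\end{proof}

\begin{prop}\label{Prop:Explicit}
Let $F$ have $k$ bases, none equal to $1$, and index $A/B$, where $A,B\in\Z_{\geq 1}$.

{\bf (1)} If $F$ is reduced, then $|n(F)|<(\min(A,B)+1)^{4^k}$.

{\bf (2)} If $F$ is a block, and $y$ is the least absolute value of a base, then $|n(F)|<y^{4^k}$.
\end{prop}
\begin{proof}
For an admissible set $T$, let $A_T$ be $A$ times the product of the denominators of the terms in $T$, and let $B_T$ be $B$ times the product of their numerators. Then $\rho(T)=A_T/B_T$. Put $H(T)=\min(A_T,B_T)+1$. We claim that if $\rho(T)\neq 1$, then there is an admissible set $T'\supsetneq T$ with
\begin{equation}\label{Eq:Step}
H(T')\leq H(T)^{2^{|T'|-|T|}}.
\end{equation}

{\bf Case 1:} $\rho(T)<1$. Among the terms outside $T$, discard every complete head--tail pair with a positive base, and then discard every remaining term greater than $1$. By \eqref{Eq:Growth}, the set $U$ of surviving terms has product at most $\rho(T)$. Order $U$ by size, and take the shortest initial segment with product at most $\rho(T)$. It is nonempty, and we adjoin it to $T$ to form $T'$.

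If a tail lies in $U$ and its head is outside $T$, then its base is negative. The head is then less than $1$, so it lies in $U$ and precedes the tail. Hence $T'$ is admissible. The new terms have the form $1-1/w_i$, and $A_{T'}=A_T\prod_i w_i$. Proposition \ref{Prop:Nielsen} gives \eqref{Eq:Step}.

{\bf Case 2:} $\rho(T)>1$. This time discard the complete pairs with negative bases, and then the remaining terms less than $1$. The same argument applies to the reciprocals of the surviving terms, with $A_T$ and $B_T$ interchanged. This proves the claim.

For (1), start with $T=\emptyset$. For (2), take $A=B=1$ and let $T$ consist of the head of one factor with base $\pm y$, so that $H(T)\leq y+1\leq y^2$. By Proposition \ref{Prop:Nonvanishing}, we can apply the claim until $T$ contains all $2k$ terms. At that point $A_T=B_T$, and the denominators of the tails show that $H(T)>A_T\geq|n(F)|$. Both bounds now follow from \eqref{Eq:Step}.
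\end{proof}

\begin{thm}\label{Thm:Explicit}
Let $F$ be a nontrivial, odd, spoof perfect factorization with $k$ bases. Then every exponent of $F$ is less than $4^k$. If $F$ is primitive, then $|n(F)|<2^{4^k}$.
\end{thm}
\begin{proof}
First let $F$ be primitive. If $1$ is not a base, use Proposition \ref{Prop:Explicit}(1) with $A=2$ and $B=1$. Otherwise, deleting the factors with base $1$ leaves a reduced factorization with at most $k-1$ bases and index $2/t$, for a positive integer $t$. Then $|n(F)|<3^{4^{k-1}}<2^{4^k}$.

Now let $F$ be arbitrary, and let $x^a$ be one of its factors. If $x=1$, then $a+1\leq 2(3/2)^{k-1}<4^k$ by \eqref{Eq:Growth}. If $x\neq 1$, decompose $F$ as in Proposition \ref{Prop:Decomp}. When $x^a$ lies in the primitive part, we have $3^a<2^{4^k}$. The same inequality holds when $x^a$ lies in a block that has $1$ as a base, since deleting the factors with base $1$ from that block leaves a reduced factorization of index $1/t$. In any other block, Proposition \ref{Prop:Explicit}(2) gives $y^a\leq|x|^a<y^{4^k}$.
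\end{proof}

\section{Repeated factors---counting primes instead of bases}\label{Sec:Repeated}

We use two results from the literature. The first is the case of three variables over $\Q$ of a theorem of Evertse, Schlickewei, and Schmidt.

\begin{prop}[{\cite[Theorem 1.1]{ESS}}]\label{Prop:ESS}
Let $\Gamma$ be a subgroup of $(\Q^\times)^3$ of finite rank $r$. The equation $u_1+u_2+u_3=1$ has at most $\exp(18^9(r+1))$ solutions in $\Gamma$ for which no nonempty subsum on the left vanishes.
\end{prop}

\begin{cor}\label{Cor:Distinct}
If $F$ is spoof perfect and $\omega(n(F))\leq k$, then $F$ has at most $\exp(18^9(3k+4))$ distinct factors with base different from $1$.
\end{cor}
\begin{proof}
Let $x^a$ be such a factor, and put $z=\ts(x^a)$. Both $x$ and $z$ divide $2n(F)$. They therefore lie in the group generated by $-1$ and the primes dividing $2n(F)$, which has rank at most $k+1$. Moreover,
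\[
x^{a+1}+(-xz)+z=1.
\]
By \eqref{Eq:Growth} we have $|z|\geq 2$. So no summand is $0$ or $1$, and no subsum vanishes. The three summands determine $x$ and $a$, and Proposition \ref{Prop:ESS} applies with $r\leq 3(k+1)$.
\end{proof}

The second result is a lower bound for linear forms in logarithms. Such bounds were applied to multiply perfect numbers by Pomerance \cite{Pomerance}. For blocks we need a version, due to Waldschmidt, that takes advantage of numbers close to $1$. For a positive rational $\alpha$ in lowest terms, let $h(\alpha)$ be the logarithm of the larger of its numerator and denominator.

\begin{prop}\label{Prop:LFL}
Let $\alpha_1,\dots,\alpha_m$ be positive rationals and $b_1,\dots,b_m$ integers, with $\Lambda:=\sum_i b_i\log\alpha_i\neq 0$. Suppose that $E\geq 3$, $V\geq 1$, and $B$ satisfy
\[
\max\{h(\alpha_i),\,E|\log\alpha_i|\}\leq V\log E,\qquad B\geq\max\{E,V,|b_i|\}
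\]
for every $i$. Then $\log|\Lambda|\geq-C(m)V^m\log B$, where $C(m)$ is effectively computable.
\end{prop}
\begin{proof}
For multiplicatively independent $\alpha_i$, this is \cite[Theorem 9.1]{Waldschmidt} with $D=1$, $E^*=E$, and $\log A_i=V\log E$.

In general, let $\alpha_1,\dots,\alpha_s$ be a maximal independent subfamily. We have $|v_p(\alpha_i)|\leq 2B^2$ for all $p$ and $i$. Cramer's rule, applied to the vectors of valuations, gives integers $\Delta\neq 0$ and $b_1',\dots,b_s'$ of absolute value at most $B^{O_m(1)}$ such that $\Delta\Lambda=\sum_{i\leq s}b_i'\log\alpha_i$. Apply the independent case to this form.
\end{proof}

The next proposition is the heart of the paper. Its first step adapts the familiar use of Diophantine approximation to find small multiplicative relations; compare \cite{LvdP}.

\begin{prop}\label{Prop:Key}
Fix $k\geq 1$ and $r\in\Q_{>0}$. Let $F$ have index $r$ and at most $k$ distinct factors, with every exponent on the base $1$ at most $k$. Suppose that one of the following holds.
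\begin{itemize}
\item[(a)] $F$ is reduced. In this case put $y=3$.
\item[(b)] $F$ is a block, so that $r=1$, and $1$ is not a base. In this case let $y$ be the least absolute value of a base.
\end{itemize}
Then $F$ has at most $C$ bases and $|n(F)|\leq y^C$, for an effectively computable constant $C=C(k,r)$.
\end{prop}
\begin{proof}
Implied constants are effective and depend only on $k$ and $r$. We may assume $F$ is nonempty. Write $F=\prod_j[x_j^{a_j}]^{m_j}$ with distinct factors $x_j^{a_j}$, and put
\[
f_j=\ts_{-1}(x_j^{a_j}),\qquad M=\max_j m_j,\qquad\lambda=\log y>1.
\]
Let $L\geq 3$ be the least real number such that every term has size at most $y^L$. There are at most $kM$ bases, and $|n(F)|\leq y^{kML}$. So it suffices to bound $M$ and $L$.

{\bf Step 1:} $M\ll L^{k+1}$. For $\alpha\in\Q_{>0}$ put $\|\alpha\|=\sum_p|v_p(\alpha)|\log p$. This is the logarithm of the product of the numerator and denominator of $\alpha$. Each $f_j$ is either a product of two terms or an integer at most $k+1$, so $\|f_j\|\ll L\lambda$. Hence there is an integer $Q$ with
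\[
2k<Q\ll L,\qquad\|r\|+\sum_j\|f_j\|\leq\frac{Q\lambda}{2}.
\]

Suppose that $M>Q^{k+1}$. By Dirichlet's approximation theorem, there are integers $q$ and $b_j$ with
\[
1\leq q\leq Q^k,\qquad b_j=\frac{qm_j}{M}+\varepsilon_j,\qquad|\varepsilon_j|\leq\frac1Q.
\]
We have $0\leq b_j\leq m_j$ for every $j$, and $0<b_j=q<m_j$ when $m_j=M$. Thus $\prod_j[x_j^{a_j}]^{b_j}$ is a nonempty proper subfactorization of $F$. Let $\gamma$ be its index. Since $\prod_j f_j^{m_j}=r$, every prime $p$ satisfies
\[
v_p(\gamma)=\frac qM v_p(r)+\sum_j\varepsilon_jv_p(f_j).
\]
As $q/M<1/Q$, we get $\|\gamma\|\leq\lambda/2$. So the numerator and denominator of $\gamma$ are at most $\sqrt y$.

In case (a) this forces $\gamma=1$. In case (b) we also have
\[
|\log\gamma|=\Big|\sum_j\varepsilon_j\log f_j\Big|\leq\frac{k}{Q(y-1)}<\frac1y.
\]
The logarithms of two different positive integers up to $\sqrt y$ differ by at least $1/\sqrt y$, so again $\gamma=1$. In both cases we have found a proper neutral subfactorization, which is impossible. Hence $M\leq Q^{k+1}$.

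{\bf Step 2:} $L\ll 1$. Take one head and one tail for each $j$ with $x_j\neq 1$. List them as $\tau_1,\dots,\tau_\nu$ in order of size, and let $\mu_i\leq M$ be the multiplicity of the factor to which $\tau_i$ belongs. Write $w(\tau_i)=y^{V_i}$, so that $1\leq V_i\leq L$, and put $V_0=1$. For $0\leq\ell<\nu$, define
\begin{equation}\label{Eq:Lambda}
\Lambda_\ell:=\sum_{i>\ell}\mu_i\log\tau_i
=\log r-\sum_{j:\,x_j=1}m_j\log(a_j+1)-\sum_{i\leq\ell}\mu_i\log\tau_i.
\end{equation}
The copies of $\tau_1,\dots,\tau_\ell$ form an admissible set. By Proposition \ref{Prop:Nonvanishing}, we have $\Lambda_\ell\neq 0$ for $\ell\geq 0$ in case (a), and for $\ell\geq 1$ in case (b). Fix such an $\ell$.

The first expression in \eqref{Eq:Lambda} gives
\begin{equation}\label{Eq:Upper}
|\Lambda_\ell|\leq 4kMy^{-V_{\ell+1}}.
\end{equation}
The second expression involves at most $2k+1$ logarithms. For $i\leq\ell$ we have $h(\tau_i)\leq V_\ell\lambda$ and $y|\log\tau_i|\leq y/(y-1)\leq 2$. The numbers $r$ and $a_j+1$ contribute only in case (a), where they have bounded height and $y=3$. So Proposition \ref{Prop:LFL} applies with $E=y$, with some $V\ll V_\ell$, and with $B=\max\{y,V,M\}$. By Step 1, $\log B\ll\lambda+\log L\ll\lambda\log L$. Therefore
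\[
\log|\Lambda_\ell|\geq-O\big(V_\ell^{2k+1}\lambda\log L\big).
\]
Comparing this with \eqref{Eq:Upper} and dividing by $\lambda$, we obtain
\[
V_{\ell+1}\ll V_\ell^{2k+1}\log L.
\]
This recursion starts from $V_0=1$ in case (a), and from $V_1\leq 2$ in case (b). It has at most $2k$ steps. Hence $L=\max\{3,V_\nu\}\ll(\log L)^{O(1)}$, which bounds $L$. Step 1 then bounds $M$.
\end{proof}

\begin{definition}
A spoof perfect factorization $F$ is \emph{$k$-limited} if every exponent on the base $1$ is at most $k$, and at least one of the following holds:
\begin{itemize}
\item $F$ has at most $k$ distinct factors, each of which may be repeated any number of times;
\item $\omega(n(F))\leq k$.
\end{itemize}
\end{definition}

\begin{thm}\label{Thm:Main}
For each $k\geq 1$, only finitely many nontrivial, odd, primitive spoof perfect factorizations are $k$-limited. Their bases, their exponents, and their numbers of bases are effectively bounded in terms of $k$.
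\end{thm}
\begin{proof}
By Corollary \ref{Cor:Distinct}, a $k$-limited factorization has at most
\[
K:=k+\lceil\exp(18^9(3k+4))\rceil
\]
distinct factors. If it is primitive, then it is reduced. Apply Proposition \ref{Prop:Key}(a) with $r=2$ and with $K$ in place of $k$.
\end{proof}

A spoof perfect factorization with $k$ bases is $4^k$-limited, so Theorem \ref{Thm:Main} contains \cite[Theorem 6.2]{BYU}. For positive bases, the statement needs no side conditions.

\begin{cor}
For each $k$, there are finitely many odd, spoof perfect factorizations $F$ with positive bases and $\omega(n(F))\leq k$.
\end{cor}
\begin{proof}
Every factor has index greater than $1$. So $F$ is primitive, and the base $1$ occurs only when $F=1^1$.
\end{proof}

\section{Factorizations that are not primitive}\label{Sec:Nonprimitive}

Proposition \ref{Prop:Key}(b) bounds a block in terms of its smallest base, so it remains to bound one base. When the bases are primes, a block gives as many polynomial equations as there are unknowns. Such a system could conceivably have a curve of large solutions. We rule this out using the fact that, for even $a$, the polynomial $S_a(X):=1+X+\cdots+X^a$ has a positive minimum on $\R$.

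\begin{prop}\label{Prop:Rigid}
Fix $s\geq 1$, even integers $a_1,\dots,a_s\geq 2$, and integers $e_{ji}\geq 0$ for $1\leq i,j\leq s$. There is an effectively computable constant $C$ with the following property. Let $H\geq 2$, and let $c_j,d_j$ be integers with $1\leq|c_j|\leq H$ and $1\leq d_j\leq H$. If positive integers $p_1,\dots,p_s$ satisfy
\begin{equation}\label{Eq:System}
S_{a_j}(c_jp_j)=d_j\prod_{i=1}^s p_i^{e_{ji}}\qquad(1\leq j\leq s),
\end{equation}
then $\min_j p_j\leq H^C$.
\end{prop}
\begin{proof}
Implied constants depend only on $s$, the $a_j$, and the $e_{ji}$. Draw an arrow $j\to i$ when $e_{ji}>0$, and choose a minimal nonempty set of indices that no arrow leaves. The equations with these indices form a system of the same kind. So we may assume that every index can be reached from every other.

If $s=1$ and $e_{11}=0$, then $S_{a_1}(c_1p_1)=d_1$, which gives $p_1\ll H$. In all other cases, each column of the matrix $\mathsf E=(e_{ji})$ has a positive entry.

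We will use a standard observation from Perron--Frobenius theory.
\begin{itemize}
\item[($*$)] Let $D$ be a real diagonal matrix. If $D-\mathsf E$ kills a nonzero vector $v$ with nonnegative entries, then all entries of $v$ are positive, and $v$ spans the kernel.
\end{itemize}
Indeed, $v_j=0$ implies $\sum_i e_{ji}v_i=0$, so a zero entry would spread along the arrows to every index. If $u$ is any vector in the kernel and $t=\min_j u_j/v_j$, then $u-tv$ is nonnegative and has a zero entry. Hence $u=tv$.

Let $Z\subseteq\R^s$ be the set of common zeros of the real analytic functions
\[
G_j(\xi)=\log S_{a_j}(c_j\exp\xi_j)-\log d_j-\sum_i e_{ji}\xi_i.
\]
Their Jacobian matrix is $J(\xi)=D(\xi)-\mathsf E$. Here $D(\xi)$ is diagonal, and its $j$th entry is the value of $XS_{a_j}'(X)/S_{a_j}(X)$ at $X=c_j\exp\xi_j$. Let $Y$ be the set of nonisolated points $\xi$ of $Z$ at which $J(\xi)$ kills a nonnegative unit vector. Both conditions are preserved under limits, so $Y$ is closed.

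{\bf Step 1:} $Y$ is empty. Let $\xi\in Y$. By ($*$), the matrix $J(\xi)$ has rank $s-1$, and a positive vector spans its kernel. By the implicit function theorem, some $s-1$ of the equations $G_j=0$ define an analytic arc near $\xi$, tangent to that vector. Since $\xi$ is not isolated in $Z$, the zeros of the remaining function on this arc accumulate at $\xi$. That function therefore vanishes along the arc.

Thus the arc lies in $Z$. Near $\xi$ its tangent vectors are positive and are killed by $J$, so this part of the arc lies in $Y$. We conclude that from any point of $Y$ one can move within $Y$ so as to decrease every coordinate.

Now fix $\xi^0\in Y$, and consider the closed set
\[
Y_0=\{\xi\in Y:\xi_i\leq\xi_i^0\text{ for all }i\}.
\]
Because $S_{a_j}$ has a positive minimum on $\R$, each sum $\sum_i e_{ji}\xi_i$ is bounded below on $Z$. Each column of $\mathsf E$ has a positive entry, so every coordinate is bounded below on $Y_0$. Hence $Y_0$ is compact, and $\sum_i\xi_i$ attains a minimum on it. This contradicts the preceding paragraph.

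{\bf Step 2:} Large solutions are isolated. Put $\xi=(\log p_1,\dots,\log p_s)\in Z$. We may assume that $\min_j p_j>H^{C_0}$, where $C_0$ is a large constant. Let $J_0=\operatorname{diag}(a_1,\dots,a_s)-\mathsf E$. Taking logarithms in \eqref{Eq:System} gives $J_0\xi=O(\log H)$. So the nonnegative unit vector $u=\xi/|\xi|$ satisfies $J_0u=O(1/C_0)$. The nonnegative unit vectors form a compact set, and $J_0$ is fixed. If $C_0$ is large enough, it follows that $J_0$ kills one of them, say $v_0$. By ($*$), the vector $v_0$ is positive and spans $\ker J_0$.

Suppose that $\xi$ is not isolated in $Z$. By the inverse function theorem, $J(\xi)v=0$ for some unit vector $v$. Since $J(\xi)-J_0=O(1/\min_j p_j)$, we have $J_0v=O(1/C_0)$. As $J_0$ is injective on the orthogonal complement of $v_0$, this gives $v=\pm v_0+O(1/C_0)$. For large $C_0$, one of $\pm v$ is then positive, so $\xi\in Y$. This contradicts Step 1.

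Hence $(p_1,\dots,p_s)$ is an isolated real solution of \eqref{Eq:System}. A suitable $C_0$ can be computed from the fixed data, since $J_0$ is a known integer matrix.

{\bf Step 3:} Isolated solutions are small. Regard $\mathbf c=(c_j)$ and $\mathbf d=(d_j)$ as real parameters. Let $W$ be the set of triples $(\mathbf c,\mathbf d,t)$ such that $t$ is the first coordinate of an isolated real solution of \eqref{Eq:System}. This is a first-order condition over the ordered field $\R$. By Tarski--Seidenberg quantifier elimination \cite{BPR}, membership in $W$ is determined by the signs of a computable finite list of polynomials in $\Z[\mathbf c,\mathbf d,t]$.

For our values of $\mathbf c$ and $\mathbf d$, the fiber of $W$ contains $p_1$. It contains no interval, because a subset of $\R^s$ has only countably many isolated points. So some polynomial on the list specializes to a nonzero polynomial in $t$ that vanishes at $p_1$; otherwise all the signs would be constant near $p_1$. The coefficients of this polynomial are integers of absolute value at most $H^{O(1)}$, and $p_1$ divides the lowest nonzero one. Thus $p_1\leq H^{O(1)}$.
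\end{proof}

For $|x|>1$, let $P^+(x)$ be the largest prime dividing $x$. Define the \emph{cofactor} $c(F)$ to be the largest value of $|x|/P^+(x)$ over the factors $x^a$ of $F$ with $a$ even and $x\neq 1$. If there are no such factors, put $c(F)=1$. The factorizations of Descartes and Voight both have cofactor $1$.

\begin{thm}\label{Thm:Nonprimitive}
For each $k\geq 1$ there is an effectively computable constant $C=C(k)$ with the following property. If $F$ is a nontrivial, odd, $k$-limited spoof perfect factorization, primitive or not, then every factor $x^a$ of $F$ satisfies
\[
a\leq C\qquad\text{and}\qquad|x|\leq(2c(F))^C.
\]
\end{thm}
\begin{proof}
Implied constants depend only on $k$. Put $c=c(F)$. By Corollary \ref{Cor:Distinct}, there are $O(1)$ distinct factors. Decompose $F$ as in Proposition \ref{Prop:Decomp}. The primitive part is bounded by Theorem \ref{Thm:Main}. If a block contains a factor $1^a$, then deleting that factor leaves a reduced factorization of index $1/(a+1)$, with $a\leq k$. Such a block is bounded by Proposition \ref{Prop:Key}(a).

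Let $N$ be any other block, and let $y$ be the least absolute value of its bases. By Proposition \ref{Prop:Key}(b), we have $|n(N)|\leq y^{O(1)}$. In particular, the sum of the exponents of $N$ is $O(1)$. It remains to show that $y\leq(2c)^{O(1)}$.

Let $p_1,\dots,p_s$ be the distinct values of $P^+(x)$ on the bases of $N$. For each $j$, choose one factor $(c_jp_j)^{a_j}$ of $N$ whose base has largest prime factor $p_j$. All exponents of $N$ are even, so $1\leq|c_j|\leq c$. Separating the largest prime from every base of $N$, we may write
\[
n(N)=U\prod_{i=1}^s p_i^{g_i},\qquad 1\leq U\leq c^{O(1)},\qquad g_i=O(1).
\]
The positive integer $S_{a_j}(c_jp_j)$ divides $\ts(N)=n(N)$. It therefore has the form $d_j\prod_i p_i^{e_{ji}}$, with $d_j$ a positive divisor of $U$ and $0\leq e_{ji}\leq g_i$.

We have obtained a system \eqref{Eq:System} with $H=(2c)^{O(1)}$. There are $O(1)$ possibilities for $s$, the $a_j$, and the $e_{ji}$. By Proposition \ref{Prop:Rigid}, $y\leq c\min_j p_j\leq(2c)^{O(1)}$.
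\end{proof}

For instance, if all the bases are primes up to sign and $\omega(n(F))\leq k$, then the factors of $F$ come from a finite set depending only on $k$. Only their multiplicities can be large, as in Example \ref{Ex:Neutral}. Fixing the number of bases gives finiteness outright.

\begin{cor}\label{Cor:Delta}
For each $k\geq 1$ there is an effectively computable $\delta>0$ with the following property. Only finitely many nontrivial, odd, spoof perfect factorizations with $k$ bases, primitive or not, satisfy $P^+(x)\geq|x|^{1-\delta}$ for every non-Eulerian factor $x^a$ with $x\neq 1$.
\end{cor}
\begin{proof}
Such a factorization is $4^k$-limited. Let $C=C(4^k)$ be the constant from Theorem \ref{Thm:Nonprimitive}, and put $\delta=1/(2C)$. If $X$ is the largest absolute value of a base, then $c(F)\leq X^\delta$. Hence $X\leq 2^CX^{1/2}$, so $X\leq 4^C$. The exponents are at most $C$.
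\end{proof}

\section{Limits of the hypotheses and open questions}\label{Sec:End}

Theorem \ref{Thm:Main} fails without oddness, because of the factorizations $2^{a-1}\cdot(2^a-1)^1$. It fails without primitivity, because of Example \ref{Ex:Neutral}. It is less obvious that the condition on the base $1$ is needed.

\begin{example}
Section 7 of \cite{BYU} exhibits the factorization
\begin{align*}
R={}&[(-619)^2]^4\cdot[(-31)^2]^7\cdot[(-19)^2]^2\cdot[(-11)^2]^6\cdot[(-7)^4]^{14}\cdot[7^2]^8\cdot 11^2\\
&\cdot[37^2]^6\cdot[67^2]^5\cdot[163^2]^4\cdot[191^2]^7\cdot[211^2]^2\cdot[2223^2]^8,
\end{align*}
which has index $1/3$. It has thirteen distinct factors, and $\omega(n(R))=12$. Joining $m$ copies of $R$ to the factor $1^{2\cdot 3^m-1}$ gives a spoof perfect factorization. By Proposition \ref{Prop:Decomp}, it has a primitive part that retains this Eulerian factor. As $m$ varies, we obtain infinitely many primitive $F$ with at most fourteen distinct factors and $\omega(n(F))\leq 12$.
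\end{example}

Next, any bound for $|n(F)|$ in Theorem \ref{Thm:Explicit} must be doubly exponential in $k$.

\begin{example}
Let $s_1=3$ and $s_{j+1}=s_j^2-s_j+1$. For $k\geq 2$, the factorization
\[
F=1^2\cdot(-s_1)^2\cdots(-s_{k-2})^2\cdot(-s_{k-1})^1
\]
is odd and spoof perfect \cite[Section 6]{BYU}. It is primitive: a subfactorization of index $2$ must contain $1^2$, and deleting any other factor raises the index. Since $s_{j+1}-1>(s_j-1)^2$, we have $|n(F)|\geq s_{k-1}>2^{2^{k-2}}$.
\end{example}

We end with three questions that our methods leave open.
\begin{itemize}
\item Are there finitely many blocks with a given number of bases? This is equivalent to the question of \cite{BYU} about dropping primitivity, by Proposition \ref{Prop:Decomp}, Theorem \ref{Thm:Explicit}, and the fact that $1^1\cdot N$ is spoof perfect for every block $N$. The exponents are now bounded, so each $k$ leaves finitely many polynomial equations. The simplest is $\prod_{i=1}^k(x_i^2+x_i+1)=\prod_{i=1}^k x_i^2$. By Theorem \ref{Thm:Nonprimitive}, in any infinite family of solutions the cofactor must grow at least as fast as a fixed positive power of the largest base.
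\item What is the infimum of the numbers $\theta$ such that $\log|n(F)|=O(\theta^k)$ for primitive $F$ with $k$ bases? It lies between $2$ and $4$.
\item Does Theorem \ref{Thm:Main} remain true if one bounds only the number of distinct bases, allowing each base other than $1$ to occur with arbitrarily many different exponents?
\end{itemize}

\end{document}
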